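\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\f}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\din}{\Delta_{i,k}^n}
\newcommand{\toop}{\stackrel{\P}{\longrightarrow}}
\newcommand{\stab}{\stackrel{\mathcal L-s}{\longrightarrow}}
\newcommand{\ucp}{\xrightarrow{\mbox{\tiny u.c.p.}}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{On limit theory for L\'evy driven ambit fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the first order asymptotics of the power variation of an ambit field that is driven by a symmetric pure jump L\'evy basis and observed along a curve. The theory covers all powers $p>0$, all orders of increments and all spatial dimensions, and the volatility may depend on the noise. No expansion of the kernel near its singularities is assumed. When $p$ exceeds the activity index $\beta$ of the basis, the limit contains a stable noise that is independent of the field and has no counterpart for L\'evy semi-stationary processes. It is the only term that survives for the stochastic heat equation with multiplicative L\'evy noise. We also prove that stationary tame kernels always produce piecewise linear scaling exponents, whatever the shape of the ambit set. Finally, we establish the law of large numbers for negative powers under stochastic volatility.
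\end{abstract}

\section{Introduction and main results}\label{sec1}

Ambit fields were introduced by Barndorff-Nielsen and Schmiegel \cite{BS} as models for turbulent velocities, and have since been used in finance and biology. Apart from a drift, an ambit field has the form
\begin{equation}\label{ambit}
X_t(x)=\int_{A_t(x)}g(t,s,x,\xi)\,\sigma_s(\xi)\,L(ds,d\xi),\qquad (t,x)\in\R\times\R^d .
\end{equation}
Here $A_t(x)$ is the ambit set, $g$ is a deterministic weight, $\sigma$ is the volatility or intermittency and $L$ is a L\'evy basis. Mild solutions of stochastic partial differential equations are of this form as well. In practice the field is recorded along a curve in space-time, which gives a process $(Y_t)_{t\in[0,1]}$. Its small scale behaviour is studied through the power variation, or empirical structure function,
\[
V(p;k)^n_t=\sum_{i=k}^{[nt]}|\din Y|^p,\qquad \din Y=\sum_{j=0}^k(-1)^j\binom kj Y_{(i-j)/n}.
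\]

We refer to \cite{JP} for power variation of semimartingales and to \cite{BCP,BG,Ch,Pak} for ambit models with Gaussian noise. The pure jump theory begins with the work of Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite{BLP} on moving averages. Basse-O'Connor, Heinrich and Podolskij \cite{BHP} extended it to L\'evy semi-stationary processes, where $d=0$, the volatility is random and the kernel satisfies $g(t)\sim c_0t^\alpha$ as $t\downarrow0$. With $\beta$ denoting the Blumenthal--Getoor index, they found three regimes.
\begin{itemize}
\item If $p>\beta$, $p\ge1$ and $\alpha<k-1/p$, then $n^{\alpha p}V(p;k)^n$ converges stably to a randomly weighted sum over the jumps of $L$.
\item If $L$ is stable, $p<\beta$ and $\alpha<k-1/\beta$, then $n^{-1+p(\alpha+1/\beta)}V(p;k)^n_t$ converges to a multiple of $\int_0^t|\sigma_s|^pds$.
\item If $p\ge1$ and $\alpha>k-1/(p\vee\beta)$, then $n^{-1+pk}V(p;k)^n_t$ converges to $\int_0^t|F_s|^pds$, where $F$ is the $k$th derivative of the process.
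\end{itemize}
These results are presented in \cite{BHP} as a step towards the general model \eqref{ambit}; see also the survey \cite{Pod}. Related work treats critical cases \cite{BP}, other functionals \cite{BHP2}, several singular points \cite{LP} and fields without volatility \cite{BPP}. All of it rests on a power type expansion of the kernel, which provides a self-similar tangent process. The kernel of an ambit field need not have such an expansion. Its singularities may fill curves or surfaces, such as the boundary of the ambit set, and their strength may change from point to point.

In this paper we develop the first order theory for \eqref{ambit} without a tangent process. Our main hypothesis is that each single jump of $L$ creates only a bounded number of singular times along the curve. Theorem~\ref{main} gives the rate and an explicit asymptotic equivalent of the power variation for every $p>0$. Theorem~\ref{laws} describes the limit laws for $p>\beta$, and Theorem~\ref{scaling} determines the possible scaling exponents.

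We write $z=(s,\xi)$, fix a compact box $K=[s_0,s_1]\times K'\subset\R\times\R^d$ with $d\ge0$, and consider
\begin{equation}\label{model}
Y_t=Y^0_t+\int_Kf(t,z)\,\sigma_z\,L(dz),\qquad t\in[0,1],
\end{equation}
on a filtered space $(\Omega,\f,(\f_s)_{s\in\R},\P)$ satisfying the usual conditions. The Borel function $f$ combines the weight, the ambit set and the curve. The process $Y^0$ is any process with $C^k$ paths. It accounts for a smooth drift and for the noise outside $K$, see Remark~\ref{far}. The basis $L$ has no Gaussian part and no drift. Its jumps $(z_m,x_m)$ in $K$ are the atoms of an $(\f_s)$-Poisson random measure with intensity $dz\,\nu(dx)$.

\medskip\noindent\textbf{Assumption (L):} The L\'evy measure $\nu$ is symmetric, and $y^\beta\nu(|x|>y)\to\kappa$ as $y\downarrow0$ for some $\beta\in(0,2)$ and $\kappa\in[0,\infty)$. Moreover $f(t,\cdot)\in L^\beta(K)$ for all $t$.

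\medskip
A field $\sum_{j\le J}\zeta_jh_j(z)$ is called \emph{elementary} if for each $j$ there is a time $r_j$ such that $h_j$ is a bounded Borel function vanishing for $s\le r_j$, and $\zeta_j$ is an $\f_{r_j}$-measurable variable with finitely many values.

\medskip\noindent\textbf{Assumption (V):} The field $\sigma$ is predictable. For every $\eps>0$ there are an elementary field $\sigma'$ and a predictable field $\eta$ with $\sup_{z\in K}\E|\eta_z|^\beta\le\eps$, such that $\sigma=\sigma'+\eta$ on $K$ outside an event of probability at most $\eps$.

\medskip\noindent\textbf{Assumption (K):} There are sets $S(z)\subset[0,1]$ of uniformly bounded cardinality, containing $0$ and $1$, such that $\varrho(t,z)=\mathrm{dist}(t,S(z))$ is Borel and $f(\cdot,z)$ is $C^k$ outside $S(z)$. For each $\eps>0$ there is $G_\eps\in L^\beta(K)$ such that $f^{(k)}=\partial_t^kf$ satisfies $|f^{(k)}(t,z)|\le G_\eps(z)$ whenever $\varrho(t,z)>\eps$.

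\medskip
These three assumptions are in force throughout. Assumption (L) holds with $\kappa>0$ for symmetric stable, tempered stable and normal inverse Gaussian bases, and the condition on $\nu$ holds with $\kappa=0$ whenever $\beta$ exceeds the Blumenthal--Getoor index. Assumption (V) covers the usual c\`adl\`ag volatilities as well as fields that are merely continuous in $L^\beta(\P)$, see Remark~\ref{vol}.

We call $f$ \emph{tame} if the first sentence of (K) holds and $f^{(k)}(\cdot,z)$ is monotone between consecutive points of $S(z)$. Tame kernels satisfy (K) automatically (Lemma~\ref{tame}). By cell decomposition \cite{vdD}, every function definable in an o-minimal expansion of the real field is tame. In particular \cite{vdDM}, $f$ is tame whenever the weight, the ambit sets and the curve are given by finitely many equations and inequalities involving polynomials, real powers, exponentials, logarithms and analytic functions restricted to compact boxes.

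To describe the rate, we define for a Borel function $u$ on $[0,1]\times K$
\[
[u]_p=\Big(\int_0^1\|u(t,\cdot)\|_\beta^p\,dt\Big)^{1/p}\quad(p\le\beta),\qquad
[u]_p=\Big(\int_K\|u(\cdot,z)\|_p^\beta\,dz\Big)^{1/\beta}\quad(p\ge\beta).
\]
Let $w(t)=\int|u|^\beta dz$, $W(z)=\int|u|^\beta dt$ and $M=[u]_\beta^\beta$, and put
\begin{equation}\label{ell}
\ell_u(t,z)=\log^+\frac{|u(t,z)|^\beta M}{w(t)W(z)},\qquad \mathcal E(u)=\iint|u|^\beta\ell_u\,dt\,dz,
\end{equation}
with $\ell_u=0$ where $u=0$. We set $N_p(u)=[u]_p$ for $p\ne\beta$ and $N_\beta(u)=(M+\mathcal E(u))^{1/\beta}$. These functionals are known from the criterion for integrability of stable sample paths \cite[Chapter 11]{ST}.

Let $f^n(t,z)=\din f(\cdot,z)$ for $t\in((i-1)/n,i/n]$ and $k\le i\le n$, and let $f^n=0$ otherwise. We choose $a_n>0$ with $N_p(f^n)=O(a_n)$, and distinguish a rough and a differentiable case.
\begin{itemize}
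\item[(R)] $n^ka_n\to\infty$, or else $f^{(k)}=0$ and $Y^0=0$. We then put $u_n=f^n/a_n$ and $F=0$.
\item[(D)] $a_n=n^{-k}$. We then put $u_n=n^kf^n-f^{(k)}$ and $F_t=\partial_t^kY^0_t+\int_Kf^{(k)}(t,z)\sigma_zL(dz)$.
\end{itemize}
If $n^kN_p(f^n)\to\infty$, then (R) holds with $a_n=N_p(f^n)$. If this sequence is bounded, then (D) applies. Our results remain valid along subsequences, so the two cases are exhaustive. The last assumption says that no single deterministic time dominates the power variation.

\medskip\noindent\textbf{Assumption (S):} $\lim_{\delta\downarrow0}\limsup_n\sup_J[f^n\1_J]_p/a_n=0$, where $J$ ranges over the time intervals of length at most $\delta$.

\medskip
The kernel $h(z)\1_{\{t>1/2\}}$ shows that such a condition is needed. We call $f$ \emph{stationary} if $f(t,z)=g(tv-z)$ for some $v\in\R^{1+d}$, where $g(tv-\cdot)$ vanishes outside $K$ for $t\in[0,1]$. Stationary kernels always satisfy (S) (Lemma~\ref{stat}). For general curves see Corollary~\ref{suban}.

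Below $Z$ has characteristic function $e^{-|\lambda|^\beta}$, and
\[
\gamma^\beta=\kappa\int_0^\infty y^{-\beta}\sin y\,dy,\qquad \Psi_p(y,s)=\E|y+\gamma sZ|^p,\qquad m_p=\gamma^p\,\E|Z|^p .
\]

\begin{theo}\label{main}
Let $p>0$. Suppose that (S) and one of (R), (D) hold. Then $F\in L^p[0,1]$ almost surely, the sequence $V(p;k)^n_1/(na_n^p)$ is tight, and
\[
\sup_{t\in[0,1]}\Big|\frac{V(p;k)^n_t}{na_n^p}-A^n_{[nt]/n}\Big|\toop0,
\]
where $A^n$ is given as follows.
\begin{itemize}
\item[(i)] If $p>\beta$, then $\displaystyle A^n_t=\int_0^t|F_r|^pdr+\sum_m|\sigma_{z_m}x_m|^p\int_0^t|u_n(r,z_m)|^pdr$.
\item[(ii)] If $p<\beta$, then $\displaystyle A^n_t=\int_0^t\Psi_p\big(F_r,\|u_n(r,\cdot)\sigma\|_\beta\big)\,dr$.
\item[(iii)] If $p=\beta$, then $\displaystyle A^n_t=\int_0^t|F_r|^\beta dr+\kappa\int_0^t\!\!\int_K|u_n(r,z)\sigma_z|^\beta\ell_{u_n}(r,z)\,dz\,dr$.
\end{itemize}
If (R) holds with $a_n=N_p(f^n)$, $\kappa>0$ and $\inf_K|\sigma|>0$ almost surely, then the rate is exact: $na_n^p/V(p;k)^n_1$ is tight too.
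\end{theo}

Parts (ii) and (iii) are laws of large numbers. The noise enters only through $F$ and $\sigma$, and the limit is found from a deterministic computation with $u_n$. In part (i) the convergence is in general only in law, and we now identify the limits.

Let $\mathcal M$ be the space of finite measures on $[0,1]$ with the weak topology, let $|\mu|$ denote total mass, and let $\mathcal P\subset\mathcal M$ be the set of probability measures. Put $\mu^z_n(dt)=|u_n(t,z)|^pdt$. Every subsequence has a further subsequence along which
\begin{align}
\int_K\Phi(z,\mu^z_n)\,dz&\to\iint\Phi(z,\mu)\,\Lambda_z(d\mu)\,dz,\label{Y1}\\
\int_K\Theta\Big(z,\frac{\mu^z_n}{|\mu^z_n|}\Big)|\mu^z_n|^{\beta/p}dz&\to\iint\Theta\Big(z,\frac{\mu}{|\mu|}\Big)|\mu|^{\beta/p}\Lambda_z(d\mu)\,dz+\int\Theta\,d\pi\label{Y2}
\end{align}
for all bounded Borel $\Phi$ that are continuous in $\mu$, and all $\Theta\in C(K\times\mathcal P)$. Here $\Lambda$ is a probability kernel and $\pi$ is a finite measure on $K\times\mathcal P$. The pair $(\Lambda,\pi)$ is a generalised Young measure in the sense of DiPerna and Majda \cite{DM}: $\Lambda$ records the oscillation of the kernels and $\pi$ their concentration. We write $\stab$ for $\f$-stable convergence in law.

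\begin{theo}\label{laws}
Suppose that the conditions of Theorem~\ref{main}(i) and \eqref{Y1}, \eqref{Y2} hold. Suppose also that the functions $h_j$ in (V) can be chosen continuous outside a set that is null for $dz$ and for $\pi(\cdot\times\mathcal P)$. Then, as random elements of $\mathcal M$,
\begin{equation}\label{limit}
\frac{dV(p;k)^n}{na_n^p}\stab|F_t|^pdt+\sum_m|\sigma_{z_m}x_m|^p\mu_m+\sum_j|\sigma_{z'_j}y_j|^p\rho_j .
\end{equation}
Given $\f$, the marks $\mu_m$ are independent with laws $\Lambda_{z_m}$. The points $(z_j',\rho_j,y_j)$ form a Poisson process with intensity $\pi(dz,d\rho)\,\kappa\beta y^{-1-\beta}dy$, $y>0$, which is independent of $\f$ and of the marks.
\end{theo}

\begin{rem}
The first two terms in \eqref{limit} correspond to the smooth limit and the jump limit of \cite{BHP}, where $\pi=0$. The third term is produced by jumps of vanishing size that fall close to the singularities of the kernel. Passing to subsequences cannot be avoided in general, even for $d=0$; see \cite{LP}.
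\end{rem}

In turbulence one is mainly interested in the exponents $\zeta(p)$ for which $V(p;k)^n_1/n$ behaves like $n^{-\zeta(p)}$. Multifractal scaling means that $\zeta$ is strictly concave. One might hope to obtain it from a kernel that mixes singularities of many different strengths. For stationary tame kernels this is impossible. Let $f_n^*(z)=\max_{k\le i\le n}|\din f(\cdot,z)|$.

\begin{theo}\label{scaling}
Let $f$ be tame and stationary, let $\kappa>0$ and let $\inf_K|\sigma|>0$ almost surely. Put
\[
\alpha=\liminf_{n\to\infty}\frac{-\log\|f^*_n\|_\beta}{\log n},\qquad \zeta(p)=\min\{(\alpha+1/\beta)p,\ \alpha p+1,\ kp\}.
\]
Then $V(p;k)^n_1/n=O_\P(n^{-\zeta(p)+\delta})$ for all $p,\delta>0$. Along any subsequence that attains the lower limit $\alpha$,
\[
-\frac{\log(V(p;k)^n_1/n)}{\log n}\toop\zeta(p)\qquad\text{for all $p$ with }\zeta(p)<kp .
\]
\end{theo}

Thus, if $\alpha+1/\beta<k$ and the scaling exponents exist, they are exactly those of a L\'evy semi-stationary process: two straight lines that meet at $p=\beta$. With such kernels and bases, multifractality has to come from a more singular volatility.

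Section~\ref{sec2} contains applications, including the result on negative powers. Estimates for integrals with respect to $L$ are collected in Section~\ref{sec3}, and the theorems are proved in Section~\ref{sec4}. We do not treat asymmetric bases or second order limits.

\section{Some applications}\label{sec2}

We begin with the stochastic heat equation $\partial_tX=\Delta X+b(X)\dot L$ on $\R^d$, where $d\ge1$, $b$ is Lipschitz and the initial value $x_0$ is constant. Its mild form is
\[
X_t(x)=x_0+\int_0^t\!\!\int_{\R^d}G(t-s,x-\xi)\,b(X_s(\xi))\,L(ds,d\xi),\qquad G(s,\xi)=\frac{e^{-|\xi|^2/4s}}{(4\pi s)^{d/2}}\1_{\{s>0\}}.
\]
Assume that $\int|x|^q\nu(dx)<\infty$ for some $q$ with $1<\beta<q<2\wedge(1+2/d)$. Then there is a unique predictable solution with bounded $q$th moments on $[0,1]\times\R^d$ \cite{SLB}. Put
\[
\alpha=\frac d2\Big(\frac1\beta-1\Big),\qquad G_k(s,\xi)=\sum_{j=0}^k(-1)^j\binom kjG(s-j,\xi),
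\]
\[
c_p=\int_0^1\!\!\int_{\R^d}\Big(\sum_{l\ge0}|G_k(l+v,\xi)|^p\Big)^{\beta/p}d\xi\,dv .
\]

\begin{cor}\label{heat}
For $Y_t=X_t(0)$ and every $k\ge1$ the following hold on $[0,1]$.
\begin{itemize}
\item[(i)] If $p>\beta$, then $n^{\alpha p}V(p;k)^n_t\stab\int_0^t|b(Y_s)|^p\,d\mathcal S_s$ in the Skorokhod $M_1$-topology. Here $\mathcal S$ is a subordinator, independent of $\f$, with Laplace exponent $\kappa\Gamma(1-\beta/p)c_p\lambda^{\beta/p}$.
\item[(ii)] If $0<p<\beta$, then $n^{-1+p(\alpha+1/\beta)}V(p;k)^n_t\ucp m_p\|G_k\|_\beta^p\int_0^t|b(Y_s)|^pds$.
\item[(iii)] If $p=\beta$, then $n^{\alpha\beta}(\log n)^{-1}V(p;k)^n_t\ucp\kappa\|G_k\|_\beta^\beta\int_0^t|b(Y_s)|^\beta ds$.
\end{itemize}
\end{cor}

\begin{proof}
Take $K=[0,1]\times[-1,1]^d$. By Remark~\ref{far}, the noise outside $K$ contributes a $C^k$ process. Since $G\in L^q([0,1]\times\R^d)$, inequality \eqref{BDG} shows that $\sigma=b(X)$, extended by $b(x_0)$ to negative times, is continuous in $L^q(\P)$. Hence (V) holds with continuous $h_j$. The kernel is tame, because $s^{k+1}\partial_s^{k+1}G/G$ is a polynomial in $|\xi|^2/s$. Moreover
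\[
\din f(\cdot,(s,\xi))=n^{d/2}G_k(i-ns,\sqrt n\,\xi),
\]
and $G_k\in L^\beta(\R^{1+d})$ because $1<\beta<1+2/d$. So $\|\din f\|_\beta$ is of exact order $n^{-\alpha-1/\beta}$, uniformly in $i$. For $t>0$ the measures $n^{\alpha\beta+1}|f^n(t,z)|^\beta dz$ converge to $\|G_k\|_\beta^\beta\delta_{(t,0)}$. Part (ii) now follows from Theorem~\ref{main}(ii) in case (R).

For (iii) take $a_n^\beta=n^{-\alpha\beta-1}\log n$, and use the notation \eqref{ell} for $u=f^n$. We have $|u|^\beta\le nW$, and $M/C\le w\le CM$ for $t>(k-1)/n$. Thus $\ell_u\le\log n+C$. Fix $\delta\in(0,1/2)$. Asymptotically all of the mass $M$ lies in $\{|t-s|\le n^{\delta-1}\}$. The part of this set where $\ell_u\le(1-2\delta)\log n$ has mass at most $Cn^{-\delta}M$. Hence $\ell_u$ may be replaced by $\log n$ in Theorem~\ref{main}(iii).

For (i) take $a_n=n^{-\alpha-1/p}$. Bounding $\ell^p$-norms by $\ell^\beta$-norms gives $[u_n\1_J]_p^\beta\le C(|J|+1/n)$, so (S) holds. Let $v=\lceil ns\rceil-ns$. The measure $\mu_n^{(s,\xi)}$ gives mass $n^{dp/(2\beta)}|G_k(l+v,\sqrt n\xi)|^p$ to the cell with index $\lceil ns\rceil+l\in[k,n]$. The terms with $l\ge l_0$ contribute at most $\int_{\{s>l_0\}}|G_k|^\beta$ to $\int|\mu^z_n|^{\beta/p}dz$. After substituting $\xi'=\sqrt n\xi$ we obtain \eqref{Y1} and \eqref{Y2}, where $\Lambda_z$ is concentrated on the zero measure and $\pi$ is the image of $c_p\,ds$ under $s\mapsto((s,0),\delta_s)$. Now apply Theorem~\ref{laws}. The processes are increasing and the limit has no fixed jumps, so convergence in $\mathcal M$ implies $M_1$-convergence \cite[Section 12.5]{Whitt}.
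\end{proof}

The next result needs neither (S) nor stationarity nor subsequences. It applies to globally subanalytic kernels. This class contains all $f$ built from semialgebraic weights and ambit sets and an analytic curve.

\begin{cor}\label{suban}
Let $f$ be globally subanalytic, let $\sigma$ have continuous paths and let $0<p<\beta$. There is a finite set $E\subset[0,1]$ with the following property. For each closed interval $J\subset[0,1]\setminus E$ there are a sequence $a_n=n^{-H}(\log n)^e$ and finite measures $\pi_t$ on $K$ such that
\begin{equation}\label{sublim}
\frac1{na_n^p}\sum_{i:\,[(i-k)/n,\,i/n]\subset J}|\din Y|^p\toop\int_J\Psi_p\Big(F_t,\Big(\int_K|\sigma|^\beta d\pi_t\Big)^{1/\beta}\Big)dt .
\end{equation}
On $J$ either (D) holds, or (R) holds and $\pi_t\ne0$.
\end{cor}

\begin{proof}
Extend $f$ by zero and let $\Delta_h^k$ be the $k$th backward difference with step $h$. For a polynomial $P$ put $c_P(t,h)=\int_K|\Delta^k_hf(t,z)|^\beta P(z)dz$. The algebra generated by real powers and logarithms of positive globally subanalytic functions is stable under parametric integration \cite{CCRS}. So $c_P$ belongs to this algebra and is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$.

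For fixed $t$, Puiseux expansions give $h^{k\beta}+c_1(t,h)\sim C_t(h^{H_t}|\log h|^{e_t})^\beta$, where $C_t>0$ and $(H_t,e_t)$ lies in a fixed countable set. Equality of the pairs at $t$ and $t'$ is a definable relation, since it says that a definable ratio has a finite positive limit. A definable equivalence relation with countably many classes has finitely many. Hence $(H_t,e_t)=(H,e)$ is locally constant outside a finite set $E\supset\{0,1\}$.

The definable ratio $c_P(t,h)/(h^H|\log h|^e)^\beta$ has a finite limit as $h\downarrow0$. By \cite[Chapter 6, Section 2]{vdD} it converges jointly as $(t',h)\to(t,0)$, for all but finitely many $t$. Add the exceptional points for $P=1$ to $E$. Then $\|f^n(t,\cdot)\|_\beta\le Ca_n$ on $J$ for large $n$, which implies (S) on $J$. For almost every $t$ the moments of $|f^n(t,z)/a_n|^\beta dz$ converge, so $|u_n(t,z)|^\beta dz$ has a weak limit $\pi_t$. In case (D) this step uses the Brezis--Lieb lemma \cite{BL}. The proof of Theorem~\ref{main} applies unchanged to $J$ in place of $[0,1]$, and \eqref{sublim} follows by dominated convergence.
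\end{proof}

\begin{rem}
Let $k=1$ and $f(t,z)=(g\1_A)(\theta(t)-z)$, where $A$ is a semialgebraic convex body, $g$ and $\theta$ are polynomials and $K$ contains all sets $\theta(t)-A$. The increments of $f$ are $O(1/n)$ except on a boundary layer of width $|\theta'\cdot\mathbf n|/n$, where $\mathbf n$ is the normal of $\partial A$. Thus \eqref{sublim} holds on $[0,1]$ with $a_n=n^{-1/(\beta\vee1)}$ and
\[
\int|\sigma|^\beta d\pi_t=\1_{\{\beta\ge1\}}\int_{\partial A}|g(y)\sigma_{\theta(t)-y}|^\beta\,|\theta'(t)\cdot\mathbf n(y)|\,dy .
\]
The power variation sees the boundary of the ambit set if $\beta>1$, and its interior, through $F$, if $\beta<1$. For a normal inverse Gaussian basis we have $\beta=1$, and both contribute. A similar trichotomy for fluxes of ambit fields was found by Sauri \cite{Sau}.
\end{rem}

Estimators based on the law of large numbers require $p<\beta$, although $\beta$ is unknown. For self-similar stable processes Dang and Istas \cite{DI} avoided this problem by using negative powers. The extension to stochastic volatility was left open in \cite[Section 2]{BHP}. The difficulty is that an adapted volatility can steer an increment towards zero.

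\begin{theo}\label{neg}
Let $L$ be symmetric $\beta$-stable and let $\sigma_{(s,\xi)}=\bar\sigma_{s-}(\xi)$, where $\bar\sigma$ is an adapted c\`adl\`ag process with values in $C(K')$. Assume that $\inf_K|\sigma|>0$ almost surely, that $n^ka_n\to\infty$, and that $a_n/C\le\|\din f\|_\beta\le Ca_n$ for all $i$ and all large $n$. In place of smoothness of $Y^0$, assume that the variables $n^k\din Y^0$ are $\f_{s_0}$-measurable and form a tight family. Then for every $p\in(-1,0)$
\[
\sup_{t\in[0,1]}\frac1{na_n^p}\Big|V(p;k)^n_t-m_p\sum_{i=k}^{[nt]}\|\sigma\din f\|_\beta^p\Big|\toop0 .
\]
\end{theo}

Consider in particular a stable L\'evy semi-stationary process with kernel $g\in C^k(0,\infty)$. Suppose that $g(t)\sim c_0t^\alpha$ and $|g^{(k)}(t)|\le Ct^{\alpha-k}$ near zero, where $c_0\ne0$ and $H=\alpha+1/\beta\in(0,k)$. As in \cite{BHP}, let $|g^{(k)}|$ be decreasing on $(\delta,\infty)$ and let $\E\int_\delta^\infty|g^{(k)}(s)\sigma_{-s}|^\beta ds<\infty$. Take $K=[-\delta,1]$. Then (K) holds with $S(s)=\{0,s,1\}\cap[0,1]$, and the condition on $Y^0$ follows as in Lemma~\ref{est}(a). Put $h_k(x)=\sum_j(-1)^j\binom kj(x-j)_+^\alpha$. By dominated convergence, $n^{H\beta}|\din f|^\beta ds$ has mass tending to $|c_0|^\beta\|h_k\|_\beta^\beta$ and concentrates at $i/n$, uniformly in $i$. If $\inf_K|\sigma|>0$, we conclude that
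\[
n^{-1+pH}V(p;k)^n_t\ucp m_p|c_0|^p\|h_k\|_\beta^p\int_0^t|\sigma_s|^pds,\qquad p\in(-1,0).
\]
Hence $p^{-1}\big(1-\log_2(V(p;k)^{2n}_1/V(p;k)^n_1)\big)$ estimates $H$ consistently without any prior bound on $\beta$.

\section{Preliminaries: Estimates on integrals with respect to L\'evy bases}\label{sec3}

The probability that $L$ has a jump of size $|x|>R$ in $K$ tends to zero as $R\to\infty$. We may therefore delete these jumps from the integral in \eqref{model}, leaving $\sigma$ unchanged, and assume that $\nu(|x|>y)\le Cy^{-\beta}$ for all $y>0$. No deletion is needed for a stable basis. Integration by parts gives, for $0<q<\beta<r$,
\begin{equation}\label{tails}
\int_{|x|\le y}|x|^r d\nu\le Cy^{r-\beta},\quad \int_{|x|>y}|x|^qd\nu\le Cy^{q-\beta},\quad \int_{A<|x|^\beta\le B}|x|^\beta d\nu\le C\Big(1+\log^+\frac BA\Big).
\end{equation}
By (L) the last bound can be sharpened. For every $\delta>0$,
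\begin{equation}\label{logtail}
\Big|\int_{A<|x|^\beta\le B}|x|^\beta d\nu-\kappa\log^+\frac BA\Big|\le\delta\log^+\frac BA+C_\delta(1+\log^+B).
\end{equation}
Put $\psi(y)=\int(1-\cos xy)\,\nu(dx)$ and, for $p>\beta$, $\chi(y)=\int(1-e^{-y|x|^p})\,\nu(dx)$. Then $\psi(y)\le C|y|^\beta$, and the standard Abelian theorems give
\begin{equation}\label{abel}
\psi(y)=(\gamma^\beta+o(1))\,y^\beta,\qquad \chi(y)=(\kappa\Gamma(1-\beta/p)+o(1))\,y^{\beta/p},\qquad y\to\infty.
\end{equation}

Let $H(z,x)$ be predictable and odd in $x$, with $\iint(1\wedge H^2)\,d\nu\,dz<\infty$ almost surely. Then $\sum_mH(z_m,x_m)$ exists as the limit in probability of the sums over $|x_m|>\delta$, and $\int h\sigma\,dL$ is the case $H=h(z)\sigma_zx$. See \cite{KW} for the general theory. Subadditivity for $r\le1$ and the Burkholder--Davis--Gundy inequality for $r>1$ give
\begin{equation}\label{BDG}
\E\Big|\sum_mH(z_m,x_m)\Big|^r\le C\,\E\iint|H|^r\,d\nu\,dz,\qquad 0<r\le2 .
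\end{equation}
For $L^p[0,1]$-valued $H$, inequality \eqref{BDG} holds with $\|\cdot\|_p$ in place of $|\cdot|$ and $r=p\wedge2$. For $p\le2$ this follows by integrating over $t$. For $p>2$ it holds because $L^p$ has martingale type $2$, see \cite{BH}.

We write $I_t(u,\eta)$ for a measurable version of $\int_Ku(t,z)\eta_zL(dz)$.

\begin{lem}\label{est}
Let $\eta$ range over the predictable fields with $\sup_z\E|\eta_z|^\beta\le1$.
\begin{itemize}
\item[(a)] For $0<q<\beta$ and deterministic $h$ we have $\E|\int h\eta\,dL|^q\le C_q\|h\|_\beta^q$.
\item[(b)] For each $p>0$, the variables $\|I(u,\eta)\|_p$ with $N_p(u)\le1$ form a tight family. For $p>\beta$ the same is true of $\sum_m|\eta_{z_m}x_m|^p\|u(\cdot,z_m)\|_p^p$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), split the atoms according to whether $|h\eta x|\le\|h\|_\beta$ or not. Apply \eqref{BDG} with $r=2$ and $r=q$, respectively, and then \eqref{tails}. This also proves (b) for $p<\beta$.

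Let $p>\beta$ and $U(z)=\|u(\cdot,z)\|_p$. The expected number of atoms with $|\eta x|U>R$ is at most $CR^{-\beta}$. The other atoms contribute at most $CR^{r-\beta}$ to $\E\|I\|_p^r$, where $r=p\wedge2$, and at most $CR^{p-\beta}$ to the mean of the sum.

Let $p=\beta$ and use the notation \eqref{ell}. The expected number of atoms with $|\eta x|^\beta W>RM$ is at most $C/R$. We discard them. At time $t$, the atoms with $|u\eta x|^\beta\le w(t)$ contribute at most $Cw(t)$ to $\E|I_t|^\beta$, by \eqref{BDG} with $r=2$. The remaining atoms satisfy $w/|u|^\beta<|\eta x|^\beta\le RM/W$. By \eqref{BDG} with $r=\beta$ and \eqref{tails}, they contribute at most $C\int|u|^\beta(1+\log R+\ell_u)\,dz$ for $R\ge1$. It remains to integrate over $t$.
\end{proof}

By homogeneity, the variables in (b) are small in probability when $N_p(u)^\beta\sup_z\E|\eta_z|^\beta$ is small.

\begin{rem}\label{vol}
Assumption (V) holds if $\sigma$ is predictable and continuous in $L^\beta(\P)$ on a neighbourhood of $K$. Indeed, take a fine continuous partition of unity $(h_j)$ with bounded overlap, and let $\zeta_j$ be a discretisation of $\sigma$ at a nearby point that precedes the support of $h_j$ in time. Truncating $\sigma$ at a high level extends this to fields with continuous paths. Assumption (V) also holds if $\sigma_{(s,\xi)}=\bar\sigma_{s-}(\xi)$ with $\bar\sigma$ adapted and c\`adl\`ag in $C(K')$. After truncation, $s\mapsto\bar\sigma_s$ is c\`adl\`ag in $L^\beta(\P;C(K'))$, so $\bar\sigma_{s-}$ is a uniform limit there of step functions $\sum_j\bar\sigma_{r_j}\1_{(r_j,r_{j+1}]}(s)$.
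\end{rem}

\begin{rem}\label{far}
Suppose that the integral of $1\wedge\|f(\cdot,z)\sigma_zx\|^2_{H^{k+1}[0,1]}$ with respect to $\nu(dx)\,dz$ over $z\notin K$ is finite almost surely. Then the stochastic integral over the complement of $K$ converges in the Sobolev space $H^{k+1}[0,1]\subset C^k[0,1]$, and may be included in $Y^0$.
\end{rem}

\section{Proofs}\label{sec4}

We first show that each jump acts on $u_n$ essentially through a small set of times, and that these sets rarely overlap. Lemma~\ref{est} then reduces Theorem~\ref{main} to deterministic $F$ and $\sigma$. For $p>\beta$ the lack of overlap makes the power variation additive over the jumps. For $p<\beta$ it gives a variance bound, which replaces the ergodic theorem and the blocking technique of \cite{BLP,BHP}. The separation of $F$ from the singular part is modelled on the Brezis--Lieb lemma \cite{BL}.

Constants $C$ may change from line to line but do not depend on $n$. We often use that for all $p,\delta>0$
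\begin{equation}\label{elem}
\big||a+b|^p-|a|^p\big|\le\delta|a|^p+C_\delta|b|^p,\qquad a,b\in\R.
\end{equation}

\subsection{Estimates on the kernel}

\begin{lem}\label{tame}
Let $f$ be tame, let $k\le m\le n$ and let $\varrho(t,z)>(2k+1)/m$. Then
\[
|f^{(k)}(t,z)|\vee n^k|f^n(t,z)|\le m^kf^*_m(z).
\]
In particular (K) holds, because $f_m^*\in L^\beta(K)$.
\end{lem}

\begin{proof}
By the mean value theorem, $n^kf^n(t,z)=f^{(k)}(t',z)$ for some $t'$ with $|t'-t|\le k/m$. Each of the intervals $[t-\frac{2k+1}m,t-\frac km]$ and $[t+\frac km,t+\frac{2k+1}m]$ contains $k+1$ consecutive multiples of $1/m$. So each contains a point where $|f^{(k)}|\le m^kf_m^*(z)$. By monotonicity this bound holds between the two points.
\end{proof}

\begin{lem}\label{stat}
Stationary kernels satisfy (S).
\end{lem}

\begin{proof}
For $p\le\beta$ this is clear, since $\|\din f\|_\beta$ does not depend on $i$. Let $p>\beta$. By translation invariance, $T=[f^n\1_J]_p^\beta$ is the same for all unions $J$ of a given number of consecutive cells $((i-1)/n,i/n]$, $i\ge k$. If $J_1,\dots,J_l$ are disjoint sets of this kind, H\"older's inequality gives
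\[
lT=\int_K\sum_{j\le l}\|f^n(\cdot,z)\1_{J_j}\|_p^\beta\,dz\le l^{1-\beta/p}[f^n]_p^\beta .
\]
Hence $[f^n\1_J]_p\le C\delta^{1/p}[f^n]_p$ for $|J|\le\delta$ and large $n$.
\end{proof}

\begin{lem}\label{sing}
Under the conditions of Theorem~\ref{main} we have $N_p(u_n)=O(1)$, and $N_p(f^{(k)})<\infty$ in case (D). Moreover:
\begin{itemize}
\item[(a)] $[u_n\1_{\{\varrho>\eps\}}]_p\to0$ for every $\eps>0$;
\item[(b)] $\lim_{\delta\downarrow0}\limsup_n\sup_{|J|\le\delta}[u_n\1_J]_p=0$;
\item[(c)] $[u_n]_\beta\to0$ if $p=\beta$.
\end{itemize}
\end{lem}

\begin{proof}
On $\{\varrho>\eps\}$ we have $n^kf^n\to f^{(k)}$ pointwise, and $n^k|f^n|\le G_{\eps/2}$ for large $n$. If $f^{(k)}=0$, then $f^n$ vanishes there for large $n$. This proves (a). In case (D), Fatou's lemma gives $[f^{(k)}]_p<\infty$. Thus $[u_n]_p$ is bounded, and (b) follows from (S). This settles the case $p\ne\beta$.

Let $p=\beta$ and use the notation \eqref{ell} for $u=f^n/a_n$. For $Q>1$, we distinguish whether $\ell_u\le\log Q$ or not, and obtain
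\[
\iint_{\{\varrho\le\eps\}}|u|^\beta\le Q\sup_z\int_{\{\varrho(\cdot,z)\le\eps\}}w(t)\,dt+\frac{\mathcal E(u)}{\log Q}.
\]
By (S) the right side vanishes if we let $n\to\infty$, $\eps\to0$ and $Q\to\infty$, in this order. Together with (a) this gives (c).

It remains to bound $\mathcal E$ in case (D). By (c), $|n^kf^n|^\beta\to|f^{(k)}|^\beta$ in $L^1$. Along a subsequence the marginals then converge almost everywhere, and Fatou's lemma gives $\mathcal E(f^{(k)})<\infty$. It now suffices to show that $N_\beta(v_1+v_2)\le C(N_\beta(v_1)+N_\beta(v_2))$. Let $u=v_1+v_2$, and mark the quantities belonging to $v_1$ with the index $1$. On $\{|v_1|\ge|v_2|\}$ we have $|u|\le2|v_1|$ and
\[
\ell_u\le\beta\log2+\ell_{v_1}+\frac{w_1}{w}+\frac{W_1M}{WM_1}.
\]
The integrals of the last two terms against $|u|^\beta$ are at most $M_1$ and $M$. The set $\{|v_1|<|v_2|\}$ is treated in the same way.
\end{proof}

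\subsection{Reduction to deterministic $F$ and $\sigma$}\label{red}

Put $I^n=I(u_n,\sigma)$. By (V) and Lemmas~\ref{est} and \ref{sing}, $F\in L^p[0,1]$ almost surely and $\|I^n\|_p$ is tight. If $\sup_z\E|\eta_z|^\beta\le\eps$, then
\begin{equation}\label{Aeta}
\E\int_0^1\|u_n(t,\cdot)\eta\|_\beta^pdt\le C\eps^{p/\beta}\quad(p<\beta),\qquad \E\iint|u_n\eta|^\beta\ell_{u_n}\le C\eps\quad(p=\beta).
\end{equation}
These bounds and Lemma~\ref{est}(b) show that $A^n_1$ is tight in all three cases. By the definition of $u_n$ and $F$,
\[
\frac{V(p;k)^n_t}{na_n^p}=\int_0^{[nt]/n}|F_r+I^n_r+e^n_r|^pdr,
\]
where the error $e^n$ comes from $Y^0$ and satisfies $\|e^n\|_p\to0$ almost surely. In view of \eqref{elem} it suffices to prove
\begin{equation}\label{goal}
\sup_{t\le1}\Big|\int_0^t|F_r+I^n_r|^pdr-A^n_t\Big|\toop0 .
\end{equation}
We do so for an arbitrary random element $F$ of $L^p[0,1]$.

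Choose $\sigma'$ and $\eta$ as in (V). Choose also $F'$ close to $F$ in probability and taking finitely many values, each a bounded function. We claim that replacing $(F,\sigma)$ by $(F',\sigma')$ changes both terms in \eqref{goal} by an amount that is small in probability, uniformly in $n$ and $t$. This follows from \eqref{elem}, Lemma~\ref{est}(b) and \eqref{Aeta}. For $p<\beta$ we use here that $A^n_t$ is the integral of $|F_r+\gamma\|u_n(r,\cdot)\sigma\|_\beta Z|^p$ over $r$ and $Z$, and that
\[
\big|\|h\sigma\|_\beta-\|h\sigma'\|_\beta\big|\le\delta\|h\sigma\|_\beta+C_\delta\|h(\sigma-\sigma')\|_\beta .
\]
The pair $(F',\sigma')$ has finitely many values. On the event where it takes a given value, both terms in \eqref{goal} agree with the terms computed from that value. We may thus assume that \emph{$F$ and $\sigma$ are bounded and deterministic}.

For $p\le\beta$ the functions $A^n$ are then deterministic, continuous, increasing and uniformly bounded. It is enough to prove \eqref{goal} without the supremum, at an arbitrary deterministic time $t_n$. Indeed, this can be applied at the times where $A^n$ crosses the multiples of $\delta$ and at time $1$, and monotonicity does the rest.

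For $p\ne\beta$ we make one more reduction. By Lemma~\ref{sing}(a) there is a sequence $\eps_n\to0$ with $N_p(u_n\1_{\{\varrho>\eps_n\}})\to0$. By the argument above we may replace $u_n\sigma$ by $v_n=u_n\sigma\1_{\{\varrho\le\eps_n\}}$. The function $v_n(\cdot,z)$ is supported by $B_n(z)=\{t:\varrho(t,z)\le\eps_n\}$, a union of boundedly many intervals of length at most $2\eps_n$. Lemma~\ref{sing}(b) gives
\begin{equation}\label{overlap}
\sup_{z\in K}\,[v_n\1_{B_n(z)}]_p\to0,
\end{equation}
where $\1_{B_n(z)}$ is regarded as a function of time only.

\subsection{Proof of Theorem \ref{main} (i)}

Let $U_n(z)=\|v_n(\cdot,z)\|_p$, so that $\int U_n^\beta\le C$. Call an atom large if $|x|U_n(z)>\delta$. As in Lemma~\ref{est}, the other atoms contribute at most $C\delta^{r-\beta}$ to $\E\|I^n\|_p^r$, where $r=p\wedge2$, and at most $C\delta^{p-\beta}$ to $\E A^n_1$. Since $\delta$ is arbitrary, we may keep the large atoms only.

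The positions of the large atoms have intensity at most $C\delta^{-\beta}U_n^\beta dz$. So their number is tight, and so is the maximum of $\|y_m\|_p$, where $y_m=x_mv_n(\cdot,z_m)$. The Mecke formula and \eqref{overlap} give, with a sum over pairs of large atoms,
\[
\E\sum_{l\ne m}\frac{\|y_l\1_{B_n(z_m)}\|_p^\beta}{\|y_l\|_p^\beta}\le C\delta^{-2\beta}\int_KU_n(z)^\beta\,[v_n\1_{B_n(z)}]_p^\beta\,dz\to0 .
\]
Therefore the set of times covered by at least two of the sets $B_n(z_m)$ carries a vanishing part of each $\|y_l\|_p$. At all other times at most one $y_m$ is non-zero. With $y=\sum_my_m$ we conclude that $\int_0^1\big||y|^p-\sum_m|y_m|^p\big|\,dt\toop0$.

Finally, since $F$ is bounded, \eqref{elem} gives for every $\delta'>0$
\[
\big||F+y|^p-|F|^p-|y|^p\big|\le\delta'|y|^p+C_{\delta'}\1_{\{y\ne0\}}.
\]
The support of $y$ has measure $O_\P(\eps_n)$. This proves \eqref{goal}.\qed

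\subsection{Proof of Theorem \ref{main} (ii)}\label{erg}

Put $s_n(t)=\|v_n(t,\cdot)\|_\beta$ and $b_n=1+s_n$. Then $\int b_n^p\le C$, and \eqref{overlap} shows that
\[
\omega_n:=\sup_z\int_{B_n(z)}b_n(t)^pdt\to0 .
\]
Let $\xi_t=(F_t+I^n_t)/b_n(t)$ and $\xi'_t=(F_t+\gamma s_n(t)Z)/b_n(t)$. We must show that
\begin{equation}\label{test}
D_n(\varphi):=\int_0^{t_n}b_n(t)^p\big(\varphi(\xi_t)-\E\varphi(\xi'_t)\big)dt\toop0
\end{equation}
for $\varphi(y)=|y|^p$. Fix $q\in(p,\beta)$. By Lemma~\ref{est}(a), the $q$th moments of $\xi_t$ and $\xi_t'$ are uniformly bounded. For each $\delta>0$ there is $\varphi\in C_c^\infty$ with $||y|^p-\varphi(y)|\le\delta(1+|y|^q)$. By Fourier inversion and dominated convergence, it thus suffices to show that $\E|D_n(\varphi)|\to0$ for $\varphi(y)=e^{i\lambda y}$. Write $h_t(z)=\lambda v_n(t,z)/b_n(t)$, so that $\|h_t\|_\beta\le|\lambda|$.

We start with the variance. We have
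\[
(1-\cos a)+(1-\cos b)-(1-\cos(a-b))=\mathrm{Re}\,(1-e^{ia})(1-e^{-ib}).
\]
Since $e^{-x}$ is $1$-Lipschitz on $\R_+$, the L\'evy--Khintchine formula gives
\[
|\mathrm{Cov}(e^{i\lambda\xi_t},e^{i\lambda\xi_{t'}})|\le\iint|1-e^{ixh_t(z)}|\,|1-e^{ixh_{t'}(z)}|\,\nu(dx)\,dz .
\]
As $h_t(z)=0$ for $t\notin B_n(z)$, the Cauchy--Schwarz inequality yields
\begin{align*}
\mathrm{Var}\,D_n(\varphi)&\le\iint\Big(\int_{B_n(z)}b_n(t)^p|1-e^{ixh_t(z)}|\,dt\Big)^2\nu(dx)\,dz\\
&\le2\omega_n\int_0^1b_n(t)^p\int_K\psi(h_t(z))\,dz\,dt\le C|\lambda|^\beta\omega_n\to0 .
\end{align*}
For the mean, \eqref{abel} implies $|\psi(y)-\gamma^\beta|y|^\beta|\le\delta|y|^\beta+C_\delta\1_{\{y\ne0\}}$. Therefore
\[
|\E D_n(\varphi)|\le\int_0^1b_n(t)^p\int_K\big|\psi(h_t)-\gamma^\beta|h_t|^\beta\big|\,dz\,dt\le C\delta|\lambda|^\beta+C_\delta\,\omega_n .
\]
Letting $n\to\infty$ and then $\delta\to0$ completes the proof.\qed

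\subsection{Proof of Theorem \ref{main} (iii) and exactness of the rate}

We use the notation \eqref{ell} for $u=u_n$. By Lemma~\ref{sing}, $M\to0$ and $\mathcal E(u)\le C$. Since $F$ is bounded,
\[
\big||F+I^n|^\beta-|F|^\beta-|I^n|^\beta\big|\le\delta|I^n|^\beta+C_\delta|I^n|^{\beta/2}.
\]
By Lemma~\ref{est}(a), $\E\int|I^n|^{\beta/2}\le CM^{1/2}\to0$. So we may take $F=0$.

Fix large numbers $R$ and $Q$. Outside an event of probability $C/R$ all atoms satisfy $|x|^\beta\le B:=RM/W(z)$, and we keep only such atoms. Put $A=Qw(t)/|u(t,z)|^\beta$. By \eqref{BDG} with $r=2$, the atoms with $|x|^\beta\le A$ contribute at most $C_Qw(t)$ to $\E|I^n_t|^\beta$. They are negligible because $\int w=M\to0$. Let $I'_t$ be the sum of the terms $u(t,z_m)\sigma_{z_m}x_m$ over the atoms with $A<|x_m|^\beta\le B$. Let $T_t$ be the sum of the $\beta$th absolute powers of the same terms.

By \eqref{logtail}, and since $|\log^+(B/A)-\ell_u|\le\log(RQ)$,
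\[
\Big|\E\int_0^{t_n}T_t\,dt-A^n_{t_n}\Big|\le C\delta\,\mathcal E(u)+C_{\delta,R,Q}\Big(M+\int_KW\log^+\frac{RM}W\,dz\Big).
\]
The last integral is at most $RM$ times the volume of $K$. Hence the left side tends to zero. Next, $\int_0^{t_n}T_t\,dt$ is a Poisson sum whose terms are at most $C|x|^\beta W(z)\1_{\{|x|^\beta\le B\}}$. By \eqref{tails} its variance is at most $C\int W^2B\,dz=CRM^2\to0$.

It remains to compare $|I_t'|^\beta$ with $T_t$. The number $P$ of terms in $I'_t$ is Poisson with mean $\lambda\le C/Q$, and given $P$ the terms are independent and identically distributed. We have $||I'_t|^\beta-T_t|\le PT_t\1_{\{P\ge2\}}$, and $\E[P^2\1_{\{P\ge2\}}]\le C\lambda^2$. Thus $\E||I_t'|^\beta-T_t|\le CQ^{-1}\E T_t$. Letting $n\to\infty$ and then $Q,R\to\infty$ proves (iii).

We finally prove the last assertion of Theorem~\ref{main}. Now $F=0$ and $N_p(u_n)=1$. Put $\underline\sigma=\inf_K|\sigma|$. For $p<\beta$ we have $A^n_1\ge m_p\underline\sigma^p$. For $p=\beta$ we have $A^n_1\ge\kappa\underline\sigma^\beta\mathcal E(u_n)$, and $\mathcal E(u_n)\to1$ by Lemma~\ref{sing}(c). For $p>\beta$ we have $A^n_1\ge\underline\sigma^pT^n$ with $T^n=\sum_m|x_m|^p\|u_n(\cdot,z_m)\|_p^p$. By \eqref{abel}, $\chi(y)\ge cy^{\beta/p}-C$ for some $c>0$. Hence
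\[
\P(T^n\le1/\lambda)\le e\,\E e^{-\lambda T^n}\le C\exp(-c\lambda^{\beta/p})
\]
uniformly in $n$. This completes the proof.\qed

\subsection{Proof of Theorem \ref{laws}}

We first justify \eqref{Y1} and \eqref{Y2}. Since $\int|\mu_n^z|^{\beta/p}dz=[u_n]_p^\beta$ is bounded, the maps $z\mapsto\mu^z_n$ are tight. Prokhorov's theorem for stable convergence gives \eqref{Y1} along a subsequence. The left side of \eqref{Y2} defines bounded measures on the compact space $K\times\mathcal P$, which converge along a further subsequence. The difference $\pi$ is non-negative by \eqref{Y1} and truncation.

By Theorem~\ref{main}(i) it suffices to show that $J_n=\sum_m|\sigma_{z_m}x_m|^p\mu_n^{z_m}$ converges stably to the sum of the last two terms in \eqref{limit}. If $\sup_z\E|\eta_z|^\beta$ is small, then $J_n$ and these two terms, with $\eta$ in place of $\sigma$, have small mass in probability. This follows as in Lemma~\ref{est}(b), since $\iint|\mu|^{\beta/p}\Lambda_z(d\mu)dz$ and $\pi$ are finite. Stable convergence may be checked separately on the sets of a finite $\f$-measurable partition. As in Section~\ref{red} we may therefore assume that $\sigma$ is deterministic, bounded, and continuous outside a null set of $dz+\pi(dz\times\mathcal P)$.

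Let $\varphi\ge0$ be continuous on $[0,1]$. Let $G=\exp(-\sum_mh(z_m,x_m))$, where $h\ge0$ is bounded and vanishes for small $|x|$. Such variables span a dense subspace of the integrable functionals of the jumps, and both $J_n$ and the conditional law of the limit depend on $\f$ only through the jumps. It thus suffices to identify the limit of $\E[Ge^{-J_n(\varphi)}]$. The exponential formula gives
\[
-\log\E[Ge^{-J_n(\varphi)}]=\iint(1-e^{-h(z,x)})\,e^{-|\sigma_zx|^p\mu^z_n(\varphi)}\,\nu(dx)\,dz+\int_K\chi\big(|\sigma_z|^p\mu_n^z(\varphi)\big)dz .
\]
The first term converges by \eqref{Y1}. For the second, write $\chi(y)=cy^{\beta/p}+\tilde\chi(y)$ with $c=\kappa\Gamma(1-\beta/p)$. By \eqref{abel} the functions $\tilde\chi(|\sigma_z|^p\mu_n^z(\varphi))$ are uniformly integrable, so \eqref{Y1} applies to them. To the power term we apply \eqref{Y2} with $\Theta(z,\rho)=|\sigma_z|^\beta\rho(\varphi)^{\beta/p}$, which is continuous almost everywhere for the limiting measure. Altogether the limit is
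\[
\iiint\big(1-e^{-h(z,x)-|\sigma_zx|^p\mu(\varphi)}\big)\Lambda_z(d\mu)\,\nu(dx)\,dz+c\int|\sigma_z|^\beta\rho(\varphi)^{\beta/p}\,\pi(dz,d\rho).
\]
The first integral is the corresponding exponent for $G$ and the marked sum in \eqref{limit}. The second is the Laplace exponent of the independent sum.\qed

\subsection{Proof of Theorem \ref{scaling}}

Put $q=p\vee\beta$ and $c=2k+1$, and note that $\zeta(p)=p\min\{k,\alpha+1/q\}$. If $\varrho(t,z)>2c/n$, there is a power of two $m\in[k,n]$ with $c/m<\varrho(t,z)\le2c/m$. Lemma~\ref{tame} then gives $|f^n(t,z)|\le(m/n)^kf_m^*(z)$. The times $t$ with $\varrho(t,z)\le2c/m$ have measure at most $C/m$. Using $\beta\le q$, we obtain
\[
n^{-\beta/q}\|f_n^*\|_\beta^\beta\le[f^n]_q^\beta\le C\sum_m\big(m^{-1/q}(m/n)^k\|f_m^*\|_\beta\big)^\beta,
\]
where the sum runs over $m=n$ and the powers of two in $[k,n]$. For $\alpha'<\alpha$ we have $\|f^*_m\|_\beta\le Cm^{-\alpha'}$, and the sum has $O(\log n)$ terms. Thus $[f^n]_q\le n^{-\zeta(p)/p+o(1)}$. If $\zeta(p)<kp$, the lower bound gives equality along every subsequence that attains $\alpha$.

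The same statements hold for $N_p(f^n)$. For $p>\beta$ it equals $[f^n]_q$. For $p<\beta$ it is comparable to $[f^n]_\beta$, by stationarity. For $p=\beta$ we have $|f^n|^\beta\le nW$, and $w\ge M$ for $t>(k-1)/n$, so that $\ell_{f^n}\le\log n$.

Lemma~\ref{est} gives $V(p;k)^n_1/n=O_\P(N_p(f^n)^p+n^{-kp})$, which proves the first assertion. If $\zeta(p)<kp$, then (R) holds along the subsequence with $a_n=N_p(f^n)$. Assumption (S) holds by Lemma~\ref{stat}, and the rate is exact by Theorem~\ref{main}.\qed

\subsection{Proof of Theorem \ref{neg}}

The additional ingredient is a small ball estimate. We obtain it from a barrier argument of the kind used for fully non-linear parabolic equations.

\begin{lem}\label{ball}
Let $L$ and $\sigma$ be as in Theorem~\ref{neg}, and let $q,\eps\in(0,1)$. There are an event $\Omega_0$ with $\P(\Omega_0)\ge1-\eps$ and a constant $C$ such that
\[
\P\Big(\Omega_0\cap\Big\{\Big|y+\int_Kh\sigma\,dL\Big|\le r\Big\}\Big)\le Cr^q
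\]
for all $r\in(0,1]$, all deterministic $h$ with $\|h\|_\beta=1$ and all $\f_{s_0}$-measurable $y$.
\end{lem}

\begin{proof}
Let $\phi_T$ be the density at time $T$ of the stable process with L\'evy measure $\nu$, and let $\mathcal L$ be its generator, so that $\partial_T\phi_T=\mathcal L\phi_T$. Scaling and the classical bounds $\phi_1(x)\asymp(1+|x|)^{-1-\beta}$ and $|\phi_1'(x)|\le C(1+|x|)^{-2-\beta}$ give
\begin{equation}\label{dens}
|\partial_T\phi_T|\le C_0\,\phi_T/T .
\end{equation}
Put $\vartheta=(1-q)/\beta$ and $\delta=\vartheta/C_0$. For $R>1$ let $c_s(\xi)=((|\bar\sigma_s(\xi)|\vee R^{-1})\wedge R)^\beta$. Define stopping times by $\tau_0=s_0$ and
\[
\tau_{j+1}=\inf\{s>\tau_j:\ \sup\nolimits_\xi|c_s(\xi)/c_{\tau_j}(\xi)-1|>\delta\}.
\]
They tend to infinity, because $c$ is c\`adl\`ag. Choose $R$ and $J$ so large that
\[
\Omega_0=\{R^{-1}\le|\sigma|\le R\text{ on }K,\ \tau_J\ge s_1\}
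\]
has probability at least $1-\eps$. Stop $c$ at $\tau_J$, and replace $|\sigma_{(s,\xi)}|$ by $c_{s-}(\xi)^{1/\beta}$ while keeping the sign (taken positive at zeros). This does not change $\sigma$ on $\Omega_0$.

Let $X_s=y+\int_{[s_0,s]\times K'}h\sigma\,dL$. By stability and symmetry, the jumps of $X$ have compensator $b_s\,ds\,\nu(dx)$, where $b_s=\int|h(s,\xi)|^\beta c_{s-}(\xi)\,d\xi$. For $\tau_j\le s\le\tau_{j+1}\wedge s_1$ define
\[
b^j_s=\int|h(s,\xi)|^\beta c_{\tau_j}(\xi)\,d\xi,\qquad T^j_s=r^\beta+\int_s^{s_1}b^j_v\,dv,\qquad \Phi^j_s=(T^j_s)^\vartheta\phi_{T^j_s}(X_s).
\]
On this interval $|b_s-b_s^j|\le\delta b^j_s$ for almost all $s$. By It\^o's formula and \eqref{dens}, the drift of $\Phi^j$ is
\[
T^\vartheta\big((b_s-b^j_s)\,\partial_T\phi_T-\vartheta\,b^j_s\,\phi_T/T\big)(X_s)\le0,\qquad T=T^j_s .
\]
So $\Phi^j$ is a bounded supermartingale on its interval. At time $\tau_{j+1}$ the ratio $T^{j+1}/T^j$ lies in $[R^{-2\beta},R^{2\beta}]$. By \eqref{dens}, $\Phi^{j+1}\le C_R\Phi^j$ at that time. There are at most $J$ such changes, and $\Phi^0_{s_0}\le C_R$ since $R^{-\beta}\le T^0_{s_0}\le1+R^\beta$. Consequently
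\[
\E\big[r^{\beta\vartheta}\phi_{r^\beta}(X_{s_1})\big]\le C_R^{J+1}.
\]
The claim follows because $\phi_{r^\beta}(x)\ge1/(Cr)$ for $|x|\le r$.
\end{proof}

We now prove Theorem~\ref{neg}. Put $\xi_i=\din Y/a_n$ and $s_i^n=\|\sigma\din f\|_\beta/a_n$. Conditions (R) and (S) hold for every power in $(0,\beta)$, and $\din Y^0/a_n\to0$ in probability uniformly in $i$. For $\varphi\in C_c^\infty$ and fixed $t$ we have
\begin{equation}\label{testneg}
\frac1n\sum_{i=k}^{[nt]}\Big(\varphi(\xi_i)-\E[\varphi(\gamma sZ)]\big|_{s=s^n_i}\Big)\toop0 .
\end{equation}
Indeed, $\varphi$ is bounded and Lipschitz, so the reductions of Section~\ref{red} apply. After them the functions $s_n$ of Section~\ref{erg} are uniformly bounded, and the proof of \eqref{test} works with $b_n=1$.

Let $p\in(-1,0)$ and $q\in(-p,1)$. Choose $\varphi\in C_c^\infty$ with $0\le\varphi(y)\le|y|^p$, and with equality for $r\le|y|\le1/r$. Lemma~\ref{ball} gives
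\[
\E\big[\1_{\Omega_0}(|\xi_i|^p-\varphi(\xi_i))\big]\le C(r^{q+p}+r^{-p})
\]
uniformly in $i$ and $n$. The variables $s^n_i$ are pathwise bounded above and away from zero. So $\E[\varphi(\gamma sZ)]\to m_ps^p$ as $r\to0$, uniformly over their values. We let $n\to\infty$ in \eqref{testneg}, then $r\to0$ and then $\eps\to0$. This proves the theorem for fixed $t$. Uniformity in $t$ follows by monotonicity, since the terms $(s^n_i)^p$ are pathwise bounded.\qed

\end{document}
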